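\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kos}{/\!\!/}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
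\newcommand{\bff}{\mathbf{f}}

\title[Strong generation and smoothness]{Strong generation and smoothness \\ for quasi-homogeneous noncommutative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative algebraic geometry, dg algebras, strong generators, smoothness, Hochschild cohomology}
\subjclass[2020]{14A22 (primary), 14F08, 16E40, 16E45, 18G80}

\begin{document}

\begin{abstract}
We study whether a proper dg algebra in characteristic zero whose perfect complexes are strongly generated must be smooth. We prove that it must when the algebra is a quasi-homogeneous complete intersection. In particular, the Jacobian criterion holds for the proper central fibre of a smooth noncommutative family with an Euler vector field. When the weights are positive we also show that modules detect nilpotence in Hochschild cohomology. No connectivity, finite dimensional model or categorical resolution is assumed. We do not settle the question for arbitrary proper dg algebras.
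\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper compares two ways of saying that a noncommutative space has no singularities. One is expressed in terms of modules and the other in terms of bimodules. For varieties in characteristic zero they agree, by the Jacobian criterion. We prove that they also agree for a class of noncommutative spaces on which there need not be any evident points at which to apply that criterion, see Theorem~\ref{introthm:main}.

Let $A$ be a dg algebra over a field $k$. It is \textit{proper} if its total cohomology is finite dimensional, and \textit{smooth} if it is perfect as a bimodule over itself. Following Orlov \cite{Orlov:2016}, it is \textit{regular} if $\perf(A)$ has a strong generator in the sense of Bondal and Van den Bergh \cite{BVdB:2003}, that is, an object from which all others are built with a bounded number of cones. Smooth algebras are regular \cite[Lemmas 3.5 and 3.6]{Lunts:2010}. The converse fails for inseparable field extensions, and it fails for fields of infinite transcendence degree. What is left is the following question, which arises from Orlov's comparison of the two notions and which to our knowledge is open.
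\begin{center}
\emph{Is every proper regular dg algebra over a field of characteristic zero smooth?}
\end{center}
Regularity is what is needed for the representability theorems of \cite{BVdB:2003, Rouquier:2008}, whereas smoothness is what is needed for noncommutative Hodge theory \cite{Kaledin:2017}.

The answer is known to be positive for proper schemes, by \cite[Theorem 0.5]{Neeman:2021} and \cite{Lunts:2010}. It is also positive whenever $\perf(A)$ embeds fully faithfully in a smooth and proper category, since a regular subcategory is then admissible. This covers finite dimensional dg algebras \cite{Orlov:2020}, and hence proper connective ones \cite{RS:2022}. All of these cases start from a supply of modules, skyscraper sheaves or simple modules, that is known to see every singularity. A general proper dg algebra comes with no such supply, and it need not embed in any smooth category \cite{Efimov:2020}. The difficulty is therefore to produce a singular \emph{module} from the knowledge that the diagonal \emph{bimodule} is singular. We do this for complete intersections with a symmetry that rescales their equations. The general question remains unanswered.

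\subsection{Smoothness}
\label{sec:intro_smoothness}

From now on $k$ has characteristic zero. We call a proper dg algebra $A$ a \textit{complete intersection} if the diagonal bimodule becomes perfect after coning off finitely many Hochschild classes $u_1,\dots,u_c$ of positive even degree. This is a dg form of the finite generation condition of \cite{EHSST:2004}, and is in the spirit of the definitions in \cite{BGS:2013}. We call $A$ \textit{quasi-homogeneous} if, moreover, each $u_i$ is multiplied by a transcendental scalar under some autoequivalence defined over an extension of $k$. This holds, for instance, if $A$ has an auxiliary $\mathbb{Z}$-grading in which the $u_i$ have nonzero weights. The algebra itself may have weights of both signs. Section~\ref{sec:ci} contains the precise definitions.

\begin{introthm}\label{introthm:main}(see Theorem~\ref{thm:main})
For a quasi-homogeneous complete intersection $A$, these conditions are equivalent:
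\begin{enumerate}
\item $A$ is smooth.
\item $D(A)$ has a perfect strong $\oplus$-generator.
\item $\perf(A)$ has a strong generator.
\item $F\otimes^{\mathbb{L}}_A E$ has bounded cohomology whenever $F$ and $E$ do.
\end{enumerate}
\end{introthm}

The main examples are fibres of families whose total space is smooth. For these we obtain a Jacobian criterion.

\begin{introcor}\label{introcor:family}(see Corollary~\ref{cor:family})
Let $\mathcal{X}$ be a dg algebra over $k[w_1,\dots,w_c]$ which is smooth over $k$ and whose derived fibre $A$ at the origin is proper. Suppose that $\mathcal{X}$ has a derivation $\xi$ with $\xi(w_i)=a_iw_i$, where $a_i\in k^\times$. Then $A$ is smooth if, and only if, $\perf(A)$ has finite Rouquier dimension.
\end{introcor}

The proof takes a limit. The graph of the symmetry is a bimodule on which the right action of $u_i$ is $\mu$ times the left action, for a transcendental $\mu$. At $\mu=0$ the right action should vanish, so that any singularity which survives there belongs to a one-sided module. For coherent sheaves one would take a flat limit, as in \cite{Langton:1975}, but here there is no abelian category of coherent objects in which to do so. We instead use approximation by perfect complexes, in the manner of Neeman \cite{Neeman:2021}, followed by truncation. The resulting model has bounded cohomology, which need not be finitely generated. Properness supplies an integral pairing on it, and this is enough to stop the singularity from disappearing in the limit, see Lemma~\ref{lem:model} and Proposition~\ref{prop:key}.

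\subsection{Nilpotence}
\label{sec:intro_nilpotence}

The same argument says something about singular algebras. A Hochschild class acts on every module, and a nonzero class may act by zero on all of them. When the weights of the $u_i$ are positive, such a class is nilpotent.

\begin{introthm}\label{introthm:nilpotence}(see Theorem~\ref{thm:nilpotence})
Let $A$ be a positively quasi-homogeneous complete intersection. For a homogeneous class $z$ in $\HH^*(A)$, these conditions are equivalent:
\begin{enumerate}
\item $z$ is nilpotent.
\item Some fixed power of $z$ vanishes on all perfect $A$-modules.
\item $z$ is nilpotent on each $A$-module with bounded cohomology.
\end{enumerate}
\end{introthm}

\subsection{Notation}
\label{sec:intro_notation}

Complexes are graded cohomologically, modules are left dg modules unless stated otherwise, and tensor products are derived. For a dg algebra $A$ we use the following conventions:
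\begin{enumerate}
\item $D(A)$ is the derived category, $\perf(A)$ is its subcategory of compact objects, and $\Hom^*(X,Y):=\bigoplus_i\Hom(X,Y[i])$,
\item $A^e:=A\otimes_kA^{\op}$ and $\HH^*(A):=\Hom^*_{A^e}(A,A)$,
\item a commutative ring written as a subscript denotes extension of scalars, so that $A_B=A\otimes_kB$ and $A^e_B=A^e\otimes_kB$,
\item a module is \textit{bounded} if it has cohomology in finitely many degrees; over a field $K$ it is \textit{finite} if its total cohomology is finite dimensional over $K$.
\end{enumerate}

\section{Generation \& truncation}
\label{sec:background}

We collect here some standard material. Let $\Lambda$ be a dg $k$-algebra.

\subsection{Generation}

Our references are \cite{BVdB:2003, Rouquier:2008}.

\begin{definition}
Let $G$ be an object of $D(\Lambda)$.
\begin{enumerate}
\item $\langle G\rangle_1$ consists of the direct summands of finite sums of shifts of $G$, and $\langle G\rangle_n$ of the direct summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_{n-1}$. Their union $\langle G\rangle$ is the thick subcategory generated by $G$.
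\item $\overline{\langle G\rangle}_n$ is defined in the same way, using arbitrary sums.
\item $G$ is a \textbf{strong generator} of $\perf(\Lambda)$ if $\langle G\rangle_n=\perf(\Lambda)$ for some $n$. One exists exactly when $\perf(\Lambda)$ has finite \textbf{Rouquier dimension}.
\item $G$ is a \textbf{strong $\oplus$-generator} of $D(\Lambda)$ if $\overline{\langle G\rangle}_n=D(\Lambda)$ for some $n$.
\end{enumerate}
\end{definition}

A \textbf{finite cell module} is one obtained from zero by taking, finitely many times, the cone of a map from a shift of $\Lambda$. These form the triangulated subcategory generated by $\Lambda$. A perfect module $Q$ is the image of an idempotent $e$ on a finite cell module. Hence $Q\oplus Q[1]$, which is the cone of $1-e$, is a finite cell module.

\subsection{Truncation}

By \cite[Theorem A.1]{AJS:2003} the object $\Lambda$ generates a $t$-structure on $D(\Lambda)$. Here $D^{\geq n}$ consists of the modules with no cohomology below degree $n$, and $D^{\leq n}$ is the smallest subcategory that contains $\Lambda[-n]$ and is closed under sums, extensions and $[1]$. We use this $t$-structure throughout. Membership of $D^{\leq n}$ is not, in general, determined by cohomology.

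\begin{lemma}\label{lem:truncation}
Suppose that $H^i(\Lambda)=0$ for $i>b$.
\begin{enumerate}
\item An object $X$ of $D^{\leq n}$ has no cohomology above degree $n+b$. If $Y$ is in $D(\Lambda^{\op})^{\leq m}$, then $Y\otimes_\Lambda X$ has no cohomology above degree $m+n+b$.
\item For a flat map $B\to K$ of commutative $k$-algebras, the functor $D(\Lambda_B)\to D(\Lambda_K)$ commutes with truncation.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing statements hold for the generators and are stable under sums, extensions and $[1]$. Extension of scalars preserves $D^{\leq n}$ for the same reason, and it preserves $D^{\geq n}$ by flatness.
\end{proof}

\subsection{Koszul objects}

See \cite{BIKO:2010} for more on this construction. A class $x$ in $\HH^d(\Lambda)$, with $d$ even, gives a natural map $x\colon X\to X[d]$ on $D(\Lambda)$.

\begin{definition}
The \textbf{Koszul object} $X\kos x$ is the fibre of $x\colon X\to X[d]$. For a sequence $\bx=x_1,\dots,x_r$ we put $X\kos\bx:=(X\kos(x_1,\dots,x_{r-1}))\kos x_r$ and $\bx^m:=x_1^m,\dots,x_r^m$.
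\end{definition}

There is a projection $X\kos\bx\to X$. The functor $-\kos\bx$ is exact, as it is given by tensoring with a bimodule.

\begin{lemma}\label{lem:koszul}
\hfill
\begin{enumerate}
\item The objects on which $x$ is nilpotent form a thick subcategory. For a fixed right module $Y$, so do the objects $X$ for which $x$ is nilpotent on $H^*(Y\otimes_\Lambda X)$.
\item $X\kos\bx$ lies in $\langle X\rangle$, every $x_i$ is nilpotent on it, and $X\kos\bx^m$ lies in $\langle X\kos\bx\rangle$.
\item If every $x_i$ is nilpotent on $X$, then $X\kos\bx^m\to X$ is a split epimorphism for $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x^s$ and $x^t$ vanish on two terms of a triangle, or on their cohomology, then $x^{s+t}$ does so on the third. This gives (1). For (2), note that $x^2$ vanishes on $X\kos x$ and that $X\kos x^m$ lies in $\langle X\kos x\rangle$ by the octahedral axiom. Now induct on $r$, using exactness. For (3), choose $m$ such that every $x_i^m$ vanishes on $X$. Then $X\kos x_1^m$ is the sum of $X$ and a shift of $X$, and we may repeat.
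\end{proof}

\section{Complete intersections}
\label{sec:ci}

This section introduces the algebras we work with. Let $A$ be a proper dg $k$-algebra and put
\begin{displaymath}
\sH:=\bigoplus_{i\geq0}\HH^{2i}(A).
\end{displaymath}
This is a commutative ring. A class $z$ in $\sH$ acts on a bimodule $M$ in two ways, by $z^\ell:=z\otimes_AM$ and by $z^r:=M\otimes_Az$. The two actions agree on $M=A$. For a commutative $k$-algebra $B$, they combine with the action of $B$ to give a ring map $\sH\otimes_k\sH\otimes_kB\to\HH^*(A^e_B)$, where $z^\ell=z\otimes1\otimes1$ and $z^r=1\otimes z\otimes1$. For a sequence $\bu$ of homogeneous elements of $\sH$ we have
\begin{displaymath}
M\kos\bu^\ell\cong(A\kos\bu^\ell)\otimes_AM\quad\text{and}\quad M\kos\bu^r\cong M\otimes_A(A\kos\bu^r).
\end{displaymath}

\begin{definition}
The proper dg algebra $A$ is a \textbf{complete intersection}, with \textbf{operators} $\bu=u_1,\dots,u_c$, if the $u_i$ are homogeneous elements of $\sH$ of positive degree and $A\kos\bu^r$ is perfect over $A^e$. We write $\by=y_1,\dots,y_{2c}$ for the sequence $\bu^\ell,\bu^r$.
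\end{definition}

\begin{lemma}\label{lem:basic}
Let $A$ be a complete intersection.
\begin{enumerate}
\item If every $u_i$ is nilpotent, then $A$ is smooth.
\item For $N$ in $D(A^e_B)$, the object $N\kos\bu^r$ lies in $\langle N\otimes_kA\rangle$, and $N\kos\by$ lies in $\langle A^e_B\otimes_BN\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the bimodule $A$ lies in $\langle A\kos\bu^r\rangle$ by Lemma~\ref{lem:koszul}. For (2) it is enough to know that both $A\kos\bu^r$ and $P:=A\kos\bu^\ell$ lie in $\langle A\otimes_kA\rangle$. The operator $u_i^\ell-u_i^r$ vanishes on $A$, so it is nilpotent on $P$. Hence $u_i^r$ is nilpotent on $P$. Therefore $P$ lies in $\langle P\kos\bu^r\rangle$, and this is contained in $\langle A\kos\bu^r\rangle$ because $P$ lies in $\langle A\rangle$.
\end{proof}

\begin{definition}
A \textbf{scaling} of $A$ consists of a field extension $K/k$, an invertible $A_K$-bimodule $\Phi$ in $D(A^e_K)$, and an element $\mu$ of $K$ that is transcendental over $k$. A class $z$ has \textbf{weight} $a\in\mathbb{Z}$ for this scaling if $z^r=\mu^az^\ell$ on $\Phi$. A complete intersection is called
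\begin{enumerate}
\item \textbf{quasi-homogeneous} if each $u_i$ has nonzero weight for some scaling,
\item \textbf{positively quasi-homogeneous} if there is one scaling for which all the $u_i$ have positive weight.
\end{enumerate}
\end{definition}

An invertible bimodule is perfect over $A_K$, so $\Phi$ is finite.

\begin{example}\label{ex:automorphism}
Let $g$ be an automorphism of $A_K$, or of a quasi-isomorphic dg $K$-algebra. Let $\Phi$ be the diagonal bimodule with its left action twisted by $g$. Conjugation by $\Phi$ is restriction along $g\otimes g$. If this restriction carries $z$ to $\lambda z$, then $z^r=\lambda z^\ell$ on $\Phi$. In particular, an auxiliary $\mathbb{Z}$-grading of $A$ that is preserved by the differential gives a scaling over $k(\mu)$, where $g$ acts by $\mu^a$ in weight $a$.
\end{example}

Next we treat families. Let $\mathcal{X}$ be a dg algebra with central cocycles $w_1,\dots,w_c$ of degree zero. Its \textbf{derived fibre} at the origin is
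\begin{displaymath}
A=\mathcal{X}\otimes_k\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_c),\qquad|\epsilon_i|=-1,\qquad d\epsilon_i=w_i.
\end{displaymath}
By a derivation we mean a $k$-linear derivation of degree zero that commutes with $d$. The classes constructed below are the usual cohomology operators, cf.\ \cite{Eisenbud:1980}.

\begin{proposition}\label{prop:family}
Suppose that $\mathcal{X}$ is smooth over $k$ and that $A$ is proper. Then $A$ is a complete intersection. If $\mathcal{X}$ has a derivation $\xi$ with $\xi(w_i)=a_iw_i$ and $a_i\in k^\times$, then $A$ is quasi-homogeneous. It is positively so if the $a_i$ are positive integers.
\end{proposition}

\begin{proof}
Let $A_i\subseteq A$ be the subalgebra obtained by omitting $\epsilon_i$, and put $P_i=A\otimes_{A_i}A$. As $A$ is semifree over $A_i$ and over $\mathcal{X}$, ordinary tensor products may be used here. The element $\eta_i=\epsilon_i\otimes1-1\otimes\epsilon_i$ is a graded central cocycle, and $1\otimes1,\eta_i$ is a basis of $P_i$ as a graded left $A$-module. So there is an exact sequence of dg bimodules
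\begin{equation}\label{eq:operator}
0\to A[1]\xrightarrow{\eta_i}P_i\to A\to0.
\end{equation}
Let $u_i$ in $\HH^2(A)$ be its class. Then
\begin{displaymath}
A\kos\bu^r\cong A\otimes_{A_1}A\otimes_{A_2}\cdots\otimes_{A_c}A\cong A\otimes_{\mathcal{X}}A\cong A^e\otimes_{\mathcal{X}^e}\mathcal{X}.
\end{displaymath}
The middle isomorphism holds because $\epsilon_i$ passes through every tensor sign except the $i$-th. The last term is perfect since $\mathcal{X}$ is smooth.

Extend $\xi$ to $A$ by $\xi(\epsilon_i)=a_i\epsilon_i$. It then acts on $P_i$, with $\xi(\eta_i)=a_i\eta_i$. Put $K=k((t))$, and for a complex $V$ let $V((t))$ be the complex of degreewise Laurent series. If $V$ is finite, then $V_K\to V((t))$ is a quasi-isomorphism. So we may work with the dg $K$-algebra $A((t))$ and its automorphism $g=\exp(t\xi)$. Apply $(-)((t))$ to \eqref{eq:operator}. Then $\exp(t\xi)$ is a $g$-semilinear automorphism of the resulting sequence, equal to $g$ on the quotient and to $e^{a_it}g$ on the subobject. Thus restriction along $g\otimes g$ carries $u_i$ to $e^{a_it}u_i$. A nonconstant element of $k((t))$ is transcendental over $k$, so Example~\ref{ex:automorphism} applies with $\mu=e^{a_it}$. For the last claim take $\mu=e^t$.
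\end{proof}

We end the section with two finiteness statements. The first says that finite bimodules can be approximated by perfect ones. It applies equally to right $A^e_K$-modules, as these are also bimodules.

\begin{lemma}\label{lem:approximation}
Let $A$ be a complete intersection, let $K/k$ be a field extension, and let $M,M'$ be finite objects of $D(A^e_K)$.
\begin{enumerate}
\item $M$ lies in $D^{\leq a}$ for some $a$.
\item For every $n$ there is a map $Q\to M$, with $Q$ perfect, whose fibre lies in $D^{\leq-n}$.
\item $\Hom^*(M,M')$ is a finitely generated $K[\by]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_j=M\kos(y_1,\dots,y_j)$ and let $d_j>0$ be the degree of $y_j$. By Lemma~\ref{lem:basic} the object $M_{2c}$ is perfect, so it lies in some $D^{\leq a}$. Assume that $M_j$ lies in $D^{\leq a}$. Put $X=M_{j-1}$ and let $Y$ be in $D^{\geq a+1}$. Since $\Hom(M_j[i],Y)=0$ for $i\geq0$, the map
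\begin{displaymath}
y_j\colon\Hom(X[i+d_j],Y)\to\Hom(X[i],Y)
\end{displaymath}
is bijective for $i\geq0$. So every map $X\to Y$ factors through the homotopy colimit of $X\to X[d_j]\to X[2d_j]\to\cdots$. This colimit is zero because $X$ is bounded. Hence $X$ lies in $D^{\leq a}$, and (1) follows by descending induction.

For (2) take $Q=M\kos\by^m$, which is perfect by Lemma~\ref{lem:koszul}. If $X$ is in $D^{\leq a}$, then the fibre of $X\kos y_j^m\to X$ is $X[md_j-1]$. This lies in $D^{\leq a+1-2m}$, and in particular $X\kos y_j^m$ lies in $D^{\leq a}$. By the octahedral axiom the fibre of $Q\to M$ lies in $D^{\leq a+1-2m}$.

For (3) put $E_j=\Hom^*(M_j,M')$. By (1) each $E_j$ is bounded below. The space $E_{2c}$ is finite dimensional, and $E_{j-1}/y_jE_{j-1}$ embeds in $E_j$. Descending induction and the graded Nakayama lemma finish the proof.
\end{proof}

Taking $M=M'=A$ shows that $\HH^*(A)$ and $\sH$ are finitely generated modules over $k[\bu]$.

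\begin{lemma}\label{lem:line}
Let $A$ be a complete intersection and let $z$ in $\sH$ be homogeneous, of positive degree, and not nilpotent. There is a finite sequence $\bff$ of homogeneous elements of $\sH$ such that
\begin{enumerate}
\item every $u_i$ lies in $\sqrt{(\bff,z)}$,
\item $z^r$ is not nilpotent on $A\kos\bff^r$, and $z^\ell$ is not nilpotent on $A\kos\bff^\ell$, even after extending the base field.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed point $\mathfrak{p}$ of $\operatorname{Proj}\sH$ at which $z$ does not vanish, and let $\bff$ generate $\mathfrak{p}$. Then (1) holds. The $\sH$-modules $E_j=\Hom^*(A\kos(f_1^r,\dots,f_j^r),A)$ are finitely generated, $E_0$ contains $\sH$, and $E_{j-1}/f_jE_{j-1}$ embeds in $E_j$. By Nakayama's lemma $\mathfrak{p}$ is in the support of every $E_j$. So $z^r$ is not nilpotent on $A\kos\bff^r$. The proof for $z^\ell$ is the same. The last assertion holds because any $X$ in $D(A^e)$ is a direct summand of $X_K$, viewed as an $A^e$-module.
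\end{proof}

\section{Key ingredients}
\label{sec:key}

Here we carry out the limit argument. Throughout, $A$ is a complete intersection. We begin by naming the classes which modules fail to detect.

\begin{definition}
A homogeneous class $z$ in $\sH$ is \textbf{invisible} if it is nilpotent on $H^*(F\otimes_AE)$ for every bounded right module $F$ and every bounded left module $E$. The exponent may depend on $F$ and $E$. We write $I\subseteq\sH$ for the ideal spanned by the invisible classes.
\end{definition}

\begin{lemma}\label{lem:invisible}
Let $z$ be a homogeneous element of $\sH$.
\begin{enumerate}
\item If $z^s$ vanishes on all perfect modules, then $z$ is invisible.
\item If $A$ is regular and $z$ has positive degree, then $z$ is invisible.
\item If $z$ is invisible and $B$ is a smooth commutative $k$-algebra, then $z$ is nilpotent on $H^*(F\otimes_{A_B}E)$ for all bounded $A_B$-modules $F$ and $E$.
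\end{enumerate}
\end{lemma}

\begin{proof}
A semifree resolution of $E$ is a filtered union of finite cell modules. So every class in $H^*(F\otimes_AE)$ comes from $H^*(F\otimes_AE')$ for some map $E'\to E$ with $E'$ perfect. This proves (1).

For (2), let $\perf(A)=\langle G\rangle_n$. As $\Hom^*(G,G)$ is finite dimensional, some $z^s$ vanishes on $G$. Then $z^{sn}$ vanishes on $\perf(A)$, and (1) applies.

For (3), regard $C=F\otimes_AE$ as an object of $D(B\otimes_kB)$ on which $z$ acts. The complexes $W$ for which $z$ is nilpotent on $H^*(W\otimes_{B\otimes_kB}C)$ form a thick subcategory. It contains $B\otimes_kB$, and hence $B$ by smoothness. Finally, $B\otimes_{B\otimes_kB}C\cong F\otimes_{A_B}E$.
\end{proof}

The next lemma will be applied to the special fibre of our limit.

\begin{lemma}\label{lem:bounded}
Let $B$ be a smooth commutative $k$-algebra and put $\Lambda=A^e_B$. Let $N$ and $N'$ be bounded left and right $\Lambda$-modules respectively. Let $\mathfrak{n}\subseteq\sH\otimes_k\sH\otimes_kB$ be the ideal spanned by the homogeneous elements which are nilpotent on $N$. If $u_i^r\in\mathfrak{n}$ and $u_i^\ell\in\sqrt{(\mathfrak{n},I^\ell)}$ for all $i$, then $N'\otimes_\Lambda N$ is bounded.
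\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:koszul} and \ref{lem:basic}, the first hypothesis places $N$ in $\langle N\otimes_kA\rangle$. We have
\begin{displaymath}
N'\otimes_\Lambda(N\otimes_kA)\cong N'\otimes_{A_B}N,
\end{displaymath}
with $z^\ell$ acting as $z$. Let $X$ be in $\langle N\rangle$. By Lemmas~\ref{lem:invisible}(3) and \ref{lem:koszul}(1), the homogeneous elements of $I^\ell$ are nilpotent on $H^*(N'\otimes_\Lambda X)$. So are those of $\mathfrak{n}$, and therefore so is every $y_j$.

Put $T_j=N'\otimes_\Lambda(N\kos(y_1,\dots,y_j))$. By Lemma~\ref{lem:basic}, the complex $T_{2c}$ lies in $\langle N'\otimes_BN\rangle$. It is bounded because $B$ has finite global dimension. If $T_j$ is bounded, then $y_j$ acts bijectively on $H^*(T_{j-1})$ outside a finite range of degrees. It also acts nilpotently, so $T_{j-1}$ is bounded. By descending induction $T_0$ is bounded.
\end{proof}

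We now construct integral models. For a finite $A^e_K$-module $M$, let $M^*=\Hom_K(M,K)$ and let $\ev\colon H^0(M^*\otimes_{A^e_K}M)\to K$ be evaluation. Since $M\cong M^{**}$, adjunction gives, for every $L$ in $D(A^e_K)$, a bijection
\begin{equation}\label{eq:duality}
\Hom(L,M[i])\xrightarrow{\ \sim\ }\Hom_K\big(H^{-i}(M^*\otimes_{A^e_K}L),K\big),\qquad f\mapsto\ev\circ(1\otimes f).
\end{equation}

\begin{lemma}\label{lem:model}
Let $K/k$ be a field extension and let $\mu\in K$ be transcendental over $k$. Let $M=M_0\oplus M_0[1]$, where $M_0$ is a finite $A^e_K$-module. Then there exist
\begin{enumerate}
\item a smooth $k$-subalgebra $B\subseteq K$ which contains $\mu$ as a nonunit,
\item bounded left and right $A^e_B$-modules $N$ and $N'$ with $N_K\cong M$ and $N'_K\cong M^*$,
\item a nonzero $\beta$ in $B$ such that $\beta\ev$ maps $H^0(N'\otimes_{A^e_B}N)$ into $B$.
\end{enumerate}
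\end{lemma}

\begin{proof}
In this proof tensor products are over $A^e_K$ or $A^e_B$, as appropriate. Choose $b\geq0$ with $H^i(A^e)=0$ for $i>b$. By Lemma~\ref{lem:approximation}(1) there is an $a\geq0$ such that $M$ and $M^*$ lie in $D^{\leq a}\cap D^{\geq-a}$. Put $n=a+b+1$.

Both $M$ and $M^*$ have the form $X\oplus X[1]$. So Lemma~\ref{lem:approximation}(2) provides finite cell modules $Q$ and $Q'$, and maps $Q\to M$ and $Q'\to M^*$ with fibres in $D^{\leq-n-1}$. Then $Q$ and $Q'$ lie in $D^{\leq a}$, and we have $\tau^{\geq-n}Q\cong M$ and $\tau^{\geq-n}Q'\cong M^*$. Evaluation pulls back to a functional on $H^0(Q'\otimes Q)$. This space is finite dimensional because $A$ is proper.

A finite cell module is determined by finitely many attaching maps, each of which is a cohomology class of the previous stage. Hence $Q$, $Q'$ and the functional are defined over a finitely generated extension $K_0\subseteq K$ of $k(\mu)$. Extend $\mu$ to a transcendence basis $\mu,\nu_1,\dots,\nu_s$ of $K_0$, and let $B_0$ be the integral closure of $k[\mu,\nu_1,\dots,\nu_s]$ in $K_0$. It is a normal domain of finite type, with a height one prime containing $\mu$. At that prime $B_0$ is regular, and hence smooth. Let $B$ be the ring of a smooth affine open neighbourhood of it. Then (1) holds and $B$ has fraction field $K_0$.

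Multiplying an attaching map by a nonzero scalar does not change its cone. So, clearing denominators one cell at a time, we find finite cell modules $R$ and $R'$ over $A^e_B$ whose extensions to $K_0$ are the chosen forms of $Q$ and $Q'$. As $A$ is proper and $B$ is Noetherian, $H^0(R'\otimes R)$ is a finitely generated $B$-module. The functional maps it into $K_0$, and therefore into $\beta^{-1}B$ for some nonzero $\beta$ in $B$.

Put $N=\tau^{\geq-n}\tau^{\leq a}R$ and $N'=\tau^{\geq-n}\tau^{\leq a}R'$. Then (2) follows from Lemma~\ref{lem:truncation}. Consider the maps
\begin{displaymath}
H^0(R'\otimes R)\longleftarrow H^0(\tau^{\leq a}R'\otimes\tau^{\leq a}R)\longrightarrow H^0(N'\otimes N),
\end{displaymath}
which are compatible with evaluation. By Lemma~\ref{lem:truncation}(1), the tensor product of an object of $D^{\leq a}$ with an object of $D^{\leq-n-1}$ has no cohomology above degree $-2$. So the second map is bijective, and (3) follows.
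\end{proof}

\begin{proposition}\label{prop:key}
Let $K/k$ be a field extension, let $\mu\in K$ be transcendental over $k$, and let $M$ be a finite $A^e_K$-module. Let $\bx$ be a finite sequence of homogeneous elements of $\sH\otimes_k\sH\otimes_kk[\mu]$, each of which is nilpotent on $M$. Suppose that, in this ring,
\begin{displaymath}
u_i^r\in\sqrt{(\bx,\mu)}\quad\text{and}\quad u_i^\ell\in\sqrt{(\bx,\mu,I^\ell)}\qquad\text{for all $i$.}
\end{displaymath}
Then every homogeneous element of $\sH\otimes_k\sH$ of positive degree is nilpotent on $M$.
\end{proposition}

\begin{proof}
Replace $M$ by $M\oplus M[1]$, take $B,N,N',\beta$ as in Lemma~\ref{lem:model}, and put $\Lambda=A^e_B$. Let $L=N\kos\bx^m$, with projection $p\colon L\to N$. By Lemma~\ref{lem:koszul}(3) we can choose $m$ such that $p_K\colon L_K\to M$ is a split epimorphism.

The module $L\kos\mu$ is bounded, and $\mu$ and all members of $\bx$ are nilpotent on it. So Lemma~\ref{lem:bounded} shows that $N'\otimes_\Lambda(L\kos\mu)$ is bounded. Consequently there is an $i_0$ such that $\mu$ acts bijectively on $H^{-i}(N'\otimes_\Lambda L)$ for all $i\geq i_0$.

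Let $y$ in $\sH\otimes_k\sH$ be homogeneous of degree $i\geq i_0$, and consider the $B$-linear map
\begin{displaymath}
H^{-i}(N'\otimes_\Lambda L)\xrightarrow{1\otimes yp}H^0(N'\otimes_\Lambda N)\xrightarrow{\beta\ev}B.
\end{displaymath}
Its source is $\mu$-divisible, so its image lies in $\bigcap_j\mu^jB$. This is zero by Krull's intersection theorem, as $\mu$ is a nonunit in a Noetherian domain. Extending scalars to $K$ and using \eqref{eq:duality}, we find that $yp_K=0$. As $p_K$ is a split epimorphism, $y$ vanishes on $M$. Every homogeneous element of positive degree has a power of degree at least $i_0$, so we are done.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Smoothness}

We first show that, when modules see no singularity, a symmetry can only rescale nilpotent classes. Quasi-homogeneity is not assumed here.

\begin{proposition}\label{prop:weight_zero}
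Let $A$ be a complete intersection whose operators are invisible. If a homogeneous class $z$ in $\sH$ of positive degree has nonzero weight for some scaling, then $z$ is nilpotent.
\end{proposition}

\begin{proof}
Let $(K,\Phi,\mu)$ be the scaling. After replacing $\mu$ by a nonzero power, we have $z^r=\mu z^\ell$ on $\Phi$. Suppose that $z$ is not nilpotent. Choose $\bff$ as in Lemma~\ref{lem:line}, and put
\begin{displaymath}
M=\Phi\kos\bff^r\cong\Phi\otimes_A(A\kos\bff^r),\qquad\bx=(\bff^r,\ z^r-\mu z^\ell).
\end{displaymath}
The members of $\bx$ are nilpotent on $M$ by Lemma~\ref{lem:koszul}. The ideal $(\bx,\mu)$ contains $\bff^r$ and $z^r$, so its radical contains every $u_i^r$. Every $u_i^\ell$ lies in $I^\ell$ by assumption. By Proposition~\ref{prop:key}, the class $z^r$ is nilpotent on $M$. Tensoring on the left with the inverse of $\Phi$ shows that it is nilpotent on $(A\kos\bff^r)_K$. This contradicts the choice of $\bff$.
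\end{proof}

\begin{theorem}\label{thm:main}
For a quasi-homogeneous complete intersection $A$, these conditions are equivalent:
\begin{enumerate}
\item $A$ is smooth.
\item $D(A)$ has a perfect strong $\oplus$-generator.
\item $\perf(A)$ has a strong generator.
\item $F\otimes_AE$ is bounded for every bounded right module $F$ and bounded left module $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the bimodule $A$ lies in $\langle A\otimes_kA\rangle_n$, then every module $E$ lies in $\langle A\otimes_kE\rangle_n$. This is contained in $\overline{\langle A\rangle}_n$, and it follows also that $F\otimes_AE$ lies in $\langle F\otimes_kE\rangle$. So (1) implies (2) and (4). For a compact $G$, the compact objects of $\overline{\langle G\rangle}_n$ are those of $\langle G\rangle_n$ by \cite[Proposition 2.2.4]{BVdB:2003}. So (2) implies (3).

Each of (3) and (4) implies that the $u_i$ are invisible. For (3) this is Lemma~\ref{lem:invisible}, and for (4) it holds for degree reasons. Then the $u_i$ are nilpotent by Proposition~\ref{prop:weight_zero}, and $A$ is smooth by Lemma~\ref{lem:basic}.
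\end{proof}

\begin{corollary}\label{cor:family}
Let $\mathcal{X}$ be a dg algebra over $k[w_1,\dots,w_c]$ which is smooth over $k$ and whose derived fibre $A$ at the origin is proper. Suppose that $\mathcal{X}$ has a derivation $\xi$ with $\xi(w_i)=a_iw_i$, where $a_i\in k^\times$. Then $A$ is smooth if, and only if, $\perf(A)$ has finite Rouquier dimension.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:family} with Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Read backwards, the theorem is an existence statement. If such a fibre is not smooth, then it carries a pair of bounded modules with infinitely many nonzero Tor groups. We do not claim that these modules can be chosen finite.
\end{remark}

\subsection{Nilpotence}

When the weights are positive, all the $u_i^r$ vanish in the limit at once. This leaves us free to prescribe the support on the left.

\begin{theorem}\label{thm:nilpotence}
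Let $A$ be a positively quasi-homogeneous complete intersection. For a homogeneous class $z$ in $\HH^*(A)$, these conditions are equivalent:
\begin{enumerate}
\item $z$ is nilpotent.
\item Some fixed power of $z$ vanishes on all perfect $A$-modules.
\item $z$ is nilpotent on each bounded $A$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3). The ring $\HH^*(A)$ is graded commutative and bounded below, so classes of odd or negative degree are nilpotent. We may therefore assume that $z$ lies in $\sH$. Each of (2) and (3) then makes $z$ invisible, using Lemma~\ref{lem:invisible}(1) for the former. Suppose that $z$ is invisible but not nilpotent.

If $z$ has degree zero, then some multiple of it is a nonzero idempotent, since $\HH^0(A)$ is finite dimensional. This idempotent cuts out a nonzero summand of the bimodule $A$. So it is not nilpotent on $H^*(A\otimes_AA)$, which is a contradiction.

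If $z$ has positive degree, choose $\bff$ as in Lemma~\ref{lem:line}. Let $(K,\Phi,\mu)$ be a scaling for which each $u_i$ has weight $a_i>0$, and put
\begin{displaymath}
M=\Phi\kos\bff^\ell\cong(A\kos\bff^\ell)\otimes_A\Phi,\qquad\bx=(\bff^\ell,\ u_1^r-\mu^{a_1}u_1^\ell,\ \dots,\ u_c^r-\mu^{a_c}u_c^\ell).
\end{displaymath}
The members of $\bx$ are nilpotent on $M$. Every $u_i^r$ lies in $(\bx,\mu)$. Every $u_i^\ell$ lies in $\sqrt{(\bff^\ell,z^\ell)}$, which is contained in $\sqrt{(\bx,I^\ell)}$. By Proposition~\ref{prop:key}, the class $z^\ell$ is nilpotent on $M$, and hence on $(A\kos\bff^\ell)_K$. This contradicts the choice of $\bff$.
\end{proof}

\begin{remark}
The symmetry enters only as a source of finite bimodules on which the left and right operators differ by a transcendental factor. Proposition~\ref{prop:key} applies to any such bimodule, invertible or not. We do not know how to construct one that is not perfect on an arbitrary non-smooth complete intersection, and so we do not know whether quasi-homogeneity can be dropped from Theorem~\ref{thm:main}. Nor does the argument apply to proper dg algebras which are not complete intersections.
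\end{remark}

\end{document}
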